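\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}

\title{Beckner inequalities under curvature-dimension conditions\\
from a single integral inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short common proof of the theorems of Gentil and Zugmeyer on
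weighted Poincar\'e, $\Phi$-entropy and Beckner inequalities under $CD(0,n)$,
and on Beckner inequalities under $CD(\rho,n)$ with $\rho>0$ and $n$ positive
or negative. The constants and the ranges of the parameters are theirs. All
these results follow from one integral inequality, in which a weight and a
function of one variable are left free. Neither a conformal change of metric
nor the $\Gamma_2$ formula for the second derivative of the entropy is needed.

\medskip
\noindent\textbf{Keywords:} Beckner inequalities, Bochner formula, negative
dimension, convex measures.
\end{abstract}

\section{Introduction}\label{sec-1}

For a probability measure $\mu$ and an exponent $p\in(1,2]$, the Beckner
inequality with constant $1/\lambda$ states that
\begin{equation}\label{eq:beckner}
  \frac{p}{p-1}\left[\int f^2d\mu-\Big(\int f^{2/p}d\mu\Big)^{p}\right]
  \leq\frac{2}{\lambda}\int|\nabla f|^2d\mu
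\end{equation}
for all nonnegative smooth bounded $f$. Its two ends, $p=2$ and $p\to1$, are
the Poincar\'e and the logarithmic Sobolev inequalities. The Gaussian case is
due to Beckner~\cite{beckner}. In positive curvature and positive dimension,
the sharp constant goes back to Bakry and \'Emery~\cite{be}; see
also~\cite{bvv,dekl}.

For heavy-tailed measures such as $\vphi^{-\beta}dx$ on $\R^d$, with $\vphi$
uniformly convex, the energy has to carry the weight $\vphi$. The Poincar\'e
inequality in this generality was obtained by Nguyen~\cite{ng14}. Beckner
inequalities were then found by Bakry, Gentil and Scheffer~\cite{bgs} for
$\vphi=1+|x|^2$, and by Nguyen~\cite{ng18} for general $\vphi$.

Gentil and Zugmeyer~\cite{gz} carried the weighted inequalities over to
manifolds, and extended~\eqref{eq:beckner} to negative dimensions. Our purpose
is to simplify the proofs of their two main results, which are the following.
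\begin{itemize}
\item Under $CD(0,n)$, if $\nabla^2\vphi\geq cg$ and $\beta\geq n+1$, the
  probability measure proportional to $\vphi^{-\beta}\mu$ satisfies a
  Poincar\'e inequality with weight $\vphi$ and constant $1/(c(\beta-1))$
  (Theorem~\ref{th:poincare}). The matching $\Phi$-entropy and Beckner
  inequalities also hold (Theorem~\ref{th:phi} and
  Corollary~\ref{co:beckner}).
\item Under $CD(\rho,n)$ with $\rho>0$, inequality~\eqref{eq:beckner} holds
  with $\lambda=\rho n/(n-1)$, for $1<p\leq2$ when $n\geq d$, and for
  $1+\frac{1-4n}{2n^2+1}\leq p\leq2$ when $n<-2$ (Theorem~\ref{th:beckner}).
\end{itemize}

As in~\cite{gz}, we follow the entropy along a linear flow. What changes is
the estimate of its second derivative, where nearly all the work lies. For the
weighted inequalities, \cite{gz} starts from the $\Gamma_2$ operator of a
conformally changed generator and removes the derivatives of $\vphi$ term by
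term. This takes three integration by parts identities for the variance, and a
longer calculation, not written out there, for a general entropy. The later
proof of the Poincar\'e inequality by Huguet~\cite{huguet} takes the same
route, and a Euclidean calculation of this kind is displayed
in~\cite[Sec.~2]{ng18}. In negative dimension the only proof we know is that
of~\cite{gz}. It combines a formula of Bolley and Gentil~\cite{bg} for the
second derivative of the entropy with two further weighted identities.

All of this is replaced here by Proposition~\ref{pr:main}, whose proof takes a
few lines. Two observations make it sufficient.
\begin{itemize}
\item The weighted inequalities follow from the ordinary Bochner formula, in
  the original metric, for the measure $\vphi^{2-\beta}\mu$. The generator of
  this measure is a barycenter of two operators already present in the
  problem, and the negative term in its curvature is exactly the corresponding
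  variance (identity~\eqref{eq:variance}).
\item The flow is written in the variable $u$ for which the Fisher information
  is a Dirichlet energy. For $u=f^{p/2}$ this is how Dolbeault, Esteban,
  Kowalczyk and Loss~\cite[Sec.~4]{dekl} treat the one-dimensional
  ultraspherical operator, and we borrow the idea from them. In this variable,
  on any manifold, the troublesome term $\Gamma(u,\Gamma(u))$ disappears in
  the same integration by parts as $\Gamma(u,Lu)$, whatever the sign of $n$.
\end{itemize}

Section~\ref{sec-2} contains the notation and the integral inequality. The
weighted results are deduced in Section~\ref{sec-3}, and those in positive
curvature in Section~\ref{sec-4}. Section~\ref{sec-5} supplies a cutoff
argument for Section~\ref{sec-4}. Its only role is to exclude contributions
from infinity in the integrations by parts, a point which is taken for granted
in~\cite{gz}. We do not revisit the refined inequalities or the
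one-dimensional examples of that paper.

\section{Setting and basic tools}\label{sec-2}

Throughout, $(M,g)$ is a smooth, connected and complete Riemannian manifold of
dimension $d$. Given a smooth function $V$, we set
\[
  d\mu=e^{-V}dx,\qquad \Gamma(u,v)=\nabla u\cdot\nabla v,\qquad
  L=\Delta_g-\Gamma(V,\cdot),
\]
and $\Gamma(u)=\Gamma(u,u)$. Completeness is implicit in~\cite{gz}. It cannot
be dropped, as two balls joined by a thin tube show. The Bochner
formula~\cite[App.~C]{bgl} reads
\begin{equation}\label{eq:bochner}
  \Gamma_2(u):=\tfrac12L\Gamma(u)-\Gamma(u,Lu)
  =\|\nabla^2u\|^2+(\Ric+\nabla^2V)(\nabla u,\nabla u).
\end{equation}

\begin{defi}[Curvature-dimension condition]
Let $\rho\in\R$ and $n\neq0$. The condition $CD(\rho,n)$ means that
$\Gamma_2(v)\geq\rho\Gamma(v)+\frac1n(Lv)^2$ for all smooth $v$.
\end{defi}

We use it in the following form, which is an instance of Bakry's
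self-improvement argument \cite{bakry,sturm}. When $X$ is parallel to
$\nabla u$, it amounts to applying the condition to a function of $u$, as is
done in~\cite{be,gz}.

\begin{lemm}\label{le:cd}
Under $CD(\rho,n)$, for every $C^3$ function $u$ and every tangent vector $X$,
\begin{equation}\label{eq:cd}
  \Gamma_2(u)+X\cdot\nabla\Gamma(u)+|X|^2\,\Gamma(u)
  \geq\rho\Gamma(u)+\frac1n(Lu+X\cdot\nabla u)^2 .
\end{equation}
\end{lemm}

\begin{proof}
Let $S=\frac12(X\otimes\nabla u+\nabla u\otimes X)$, and take a smooth $v$
with $\nabla v=\nabla u$ and $\nabla^2v=\nabla^2u+S$ at the point considered.
There $Lv=Lu+X\cdot\nabla u$, and~\eqref{eq:bochner} gives
$\Gamma_2(v)=\Gamma_2(u)+X\cdot\nabla\Gamma(u)+\|S\|^2$. Finally,
$\|S\|^2\leq|X|^2\Gamma(u)$.
\end{proof}

\begin{defi}[Convex domains]
A \emph{convex domain} $D$ is either $M$ itself, if $M$ is compact, or a
compact connected set $\{\psi\leq R\}$, where $R$ is a regular value of a
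smooth convex function $\psi$. A \emph{Neumann function} is a function
$u\in C^3(D)$ whose normal derivative vanishes on $\partial D$.
\end{defi}

For a Neumann function, $\nabla u$ is tangent to $\partial D$. Differentiating
the boundary identity $\Gamma(\psi,u)=0$ along $\nabla u$ gives the classical
inequality
\begin{equation}\label{eq:boundary}
  \Gamma(\psi,\Gamma(u))=-2\nabla^2\psi(\nabla u,\nabla u)\leq0
  \quad\text{on }\partial D .
\end{equation}

\begin{prop}[The integral inequality]\label{pr:main}
Assume $CD(\rho,n)$. Let $u$ be a Neumann function on a convex domain $D$, let
$W$ be smooth on $D$, and let $k$ be $C^1$ on the range of $u$. Set
\[
  d\nu=e^{-W}d\mu,\qquad a=Lu,\qquad A=Lu-\Gamma(W,u),\qquad b=k(u)\Gamma(u).
\]
Then
\begin{equation}\label{eq:main}
  \int_DA(A+b)\,d\nu\geq\int_D\Big[\rho\Gamma(u)+\nabla^2W(\nabla u,\nabla u)
  +\frac{(a-b)^2}{n}-(k'+k^2)(u)\,\Gamma(u)^2\Big]d\nu .
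\end{equation}
\end{prop}

\begin{proof}
The generator associated with $\nu$ is $L_W=L-\Gamma(W,\cdot)$, and $A=L_Wu$.
Green's formula gives $\int_DA(A+b)\,d\nu=-\int_D\Gamma(u,A+b)\,d\nu$ and,
by~\eqref{eq:boundary}, $\int_DL_W\Gamma(u)\,d\nu\leq0$. The left side
of~\eqref{eq:main} is therefore at least the integral of
\[
  \tfrac12L_W\Gamma(u)-\Gamma(u,A+b)
  =\Gamma_2(u)+\nabla^2W(\nabla u,\nabla u)
   -k(u)\Gamma(u,\Gamma(u))-k'(u)\Gamma(u)^2,
\]
where we used~\eqref{eq:bochner} with $V+W$ in place of $V$. Now
apply~\eqref{eq:cd} with $X=-k(u)\nabla u$.
\end{proof}

For $k=0$ this is the familiar Bochner--Reilly inequality on a convex domain;
see~\cite{km} for its use in proving Poincar\'e inequalities, including in
negative dimension. The function $k$ accounts for the entropy, as follows. Let
$\Phi$ be $C^4$ on an open interval $J$, with $\Phi''>0$, and write
$\Ent^\Phi_\pi(f)=\int\Phi(f)d\pi-\Phi(\int fd\pi)$ for a probability measure
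$\pi$. Choose $U$ on $J$, and define $k$ on $U(J)$, by
\begin{equation}\label{eq:k}
  U'=\sqrt{\Phi''},\qquad k\circ U=\Big(\frac1{U'}\Big)'=-\frac{U''}{(U')^2}.
\end{equation}
Here is the Bakry--\'Emery argument~\cite{be} in the variable $u=U(f)$.

\begin{lemm}[Entropy flow]\label{le:flow}
Let $\vphi>0$ be smooth on a convex domain $D$, and let $\beta\in\R$,
$\lambda>0$. Let $\bar\mu$ be the probability measure on $D$ proportional to
$\vphi^{-\beta}\mu$, and let $\ol L=\vphi L-(\beta-1)\Gamma(\vphi,\cdot)$.
Suppose that
\begin{equation}\label{eq:criterion}
  \int\ol Lu\,\big(\ol Lu+k(u)\vphi\Gamma(u)\big)d\bar\mu
  \geq\lambda\int\vphi\Gamma(u)\,d\bar\mu
\end{equation}
for all Neumann functions $u:D\to U(J)$. Then, for all smooth $f:D\to J$,
\begin{equation}\label{eq:entropy}
  \Ent^\Phi_{\bar\mu}(f)\leq\frac1{2\lambda}
  \int\Phi''(f)\Gamma(f)\,\vphi\,d\bar\mu .
\end{equation}
\end{lemm}

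\begin{proof}
With Neumann conditions, $\ol L$ is the generator of the form
$\int\vphi\Gamma\,d\bar\mu$. Let $f_t$ solve $\partial_tf_t=\ol Lf_t$ with
$f_0=f$. By standard parabolic theory, $f_t$ is smooth for $t>0$, stays
between $\min f$ and $\max f$, and converges in $H^1$ to $f$ as $t\to0$ and to
$\int fd\bar\mu$ as $t\to\infty$. Put $u=U(f_t)$. Then
\[
  I(t):=-\frac{d}{dt}\int\Phi(f_t)\,d\bar\mu
  =\int\Phi''(f_t)\Gamma(f_t)\,\vphi\,d\bar\mu=\int\vphi\Gamma(u)\,d\bar\mu .
\]
The chain rule gives $\partial_tu=\ol Lu+k(u)\vphi\Gamma(u)$, so that
$I'=-2\int\ol Lu\,\partial_tu\,d\bar\mu\leq-2\lambda I$. Hence
$\Ent^\Phi_{\bar\mu}(f)=\int_0^\infty I(t)\,dt\leq I(0)/(2\lambda)$.
\end{proof}

\begin{rmrk}\label{rk:power}
For $p\in(1,2]$ and $\Phi(x)=\frac{p}{4(p-1)}x^p$ on $(0,\infty)$, we take
\[
  U(x)=x^{p/2},\qquad k(u)=\frac\kappa u,\qquad\kappa=\frac2p-1\in[0,1).
\]
If $f\geq0$ is smooth and bounded, applying~\eqref{eq:entropy} to
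$(f+\eps)^{2/p}$ and letting $\eps\to0$ gives~\eqref{eq:beckner} for
$\bar\mu$, with the weight $\vphi$ on the right side.
\end{rmrk}

\section{Weighted inequalities in nonnegative curvature}\label{sec-3}

In this section $L$ satisfies $CD(0,n)$ with $n\geq d$, and $\vphi$ is a
positive $C^2$ function with $\nabla^2\vphi\geq cg$ for some $c>0$. We assume
that $\vphi^{-\beta}$ is $\mu$-integrable, and denote by $\mu_{\vphi,\beta}$
the probability measure on $M$ proportional to $\vphi^{-\beta}\mu$. We
abbreviate $N=\beta-1$.

\subsection{The Poincar\'e inequality}

\begin{thrm}[Weighted Poincar\'e inequality, {\cite[Thm.~3.1]{gz}}]
\label{th:poincare}
If $\beta\geq n+1$, every smooth bounded function $f$ satisfies
\[
  \Var_{\mu_{\vphi,\beta}}(f)\leq\frac1{c(\beta-1)}
  \int\Gamma(f)\,\vphi\,d\mu_{\vphi,\beta}.
\]
\end{thrm}

The proof rests on the next lemma. We state it for general $k$, since this
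costs nothing and will give the entropy inequalities as well.

\begin{lemm}\label{le:weighted}
Suppose that $\vphi$ is smooth and $N>1$. Let $D,u,k,a,b$ be as in
Proposition~\ref{pr:main}. Then~\eqref{eq:criterion} holds with $\lambda=cN$
as soon as
\[
  Q:=\frac{(a-b)^2}{n}-\frac{a(a+b)}{N}-(k'+k^2)(u)\,\Gamma(u)^2\geq0 .
\]
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{th:poincare}]
We may assume that $\vphi$ is smooth. Indeed, smooth functions are dense in
the strong $C^2$ topology~\cite[Ch.~2]{hirsch}, so there are smooth
$\vphi_\eps$ with $|\vphi_\eps-\vphi|\leq\eps\vphi$ and
$\nabla^2\vphi_\eps\geq(c-\eps)g$, and the inequality passes to the limit.
Since $M$ is complete, $\vphi$ tends to infinity at infinity and its only
critical point is its minimum. The sets $D=\{\vphi\leq R\}$, $R>\min\vphi$,
are thus convex domains exhausting $M$, and it is enough to prove the
inequality on each of them.

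Take $\Phi(x)=x^2/2$ on $\R$. Then $k=0$ and $Q=(\frac1n-\frac1N)a^2\geq0$, so
Lemmas~\ref{le:weighted} and~\ref{le:flow} give the result when $N>1$. The
remaining case $N=n=1$ follows by letting $\beta$ decrease to $2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:weighted}]
Choose $W=(N-1)\log\vphi$, so that $\nu$ is proportional to $\vphi^2\bar\mu$.
With $z=\Gamma(\vphi,u)/\vphi$,
\[
  \nabla^2W(\nabla u,\nabla u)\geq(N-1)\Big(\frac{c\,\Gamma(u)}{\vphi}-z^2\Big),
  \qquad A=a-(N-1)z,\qquad \bar a:=\frac{\ol Lu}{\vphi}=a-Nz .
\]
The two values $a$ and $\bar a$, taken with probabilities $\frac1N$ and
$\frac{N-1}N$, have mean $A$ and variance $(N-1)z^2$. Therefore
\begin{equation}\label{eq:variance}
  A(A+b)+(N-1)z^2=\frac1N\,a(a+b)+\frac{N-1}{N}\,\bar a(\bar a+b),
\end{equation}
and~\eqref{eq:main} yields
\[
  \frac{N-1}{N}\int_D\bar a(\bar a+b)\,d\nu
  \geq c(N-1)\int_D\frac{\Gamma(u)}{\vphi}\,d\nu+\int_DQ\,d\nu .
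\]
Dropping the last integral gives~\eqref{eq:criterion} with $\lambda=cN$.
\end{proof}

\subsection{\texorpdfstring{$\Phi$}{Phi}-entropies and Beckner inequalities}

\begin{thrm}[$\Phi$-entropy inequalities, {\cite[Thm.~3.4]{gz}}]\label{th:phi}
Let $\beta>n+1$, and let $\Phi\in C^4(J)$ be strictly convex with
\begin{equation}\label{eq:condition}
  \Phi^{(4)}\Phi''\geq C\,(\Phi''')^2,\qquad
  C=\frac{8(\beta-1-n)(2\beta-1)+9n}{8(\beta-1-n)(\beta-1)} .
\end{equation}
Then, for every smooth $f:M\to J$ such that $f$ and $\Phi(f)$ are integrable,
\[
  \Ent^\Phi_{\mu_{\vphi,\beta}}(f)\leq\frac1{2c(\beta-1)}
  \int\Phi''(f)\Gamma(f)\,\vphi\,d\mu_{\vphi,\beta}.
\]
\end{thrm}

For $\beta=n+1$ the constant $C$ is infinite. The condition then means that
$\Phi$ is quadratic, which is the case of Theorem~\ref{th:poincare}.

\begin{proof}
Note that $C=2+\frac1N+\frac{9n}{8N(N-n)}$. By~\eqref{eq:condition},
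$(\Phi'')^{1-C}$ is concave on each component of $\{\Phi''>0\}$. It cannot
tend to $+\infty$ at a finite endpoint, so $\Phi''>0$ on all of $J$. We reduce
to a smooth $\vphi$ and a convex domain as before, and it only remains to
check that $Q\geq0$. From~\eqref{eq:k},
\[
  k^2\circ U=\frac{(\Phi''')^2}{4(\Phi'')^3},\qquad
  (k'+k^2)\circ U=\frac12\Big(\frac1{\Phi''}\Big)''
  =\frac{2(\Phi''')^2-\Phi^{(4)}\Phi''}{2(\Phi'')^3},
\]
so~\eqref{eq:condition} says that $-(k'+k^2)\geq(2C-4)k^2$. With $y=a-b$ we
have $a(a+b)=y^2+3yb+2b^2$, hence
\[
  Q\geq\frac{N-n}{nN}\,y^2-\frac3N\,yb+\frac{9n}{4N(N-n)}\,b^2
  =\frac{N-n}{nN}\Big(y-\frac{3n\,b}{2(N-n)}\Big)^2\geq0.\qedhere
\]
\end{proof}

For a multiple of $x^p$ with $1<p\leq2$, condition~\eqref{eq:condition} is
equivalent to $p\geq2-1/(C-1)$. Together with Remark~\ref{rk:power}, this
gives the following.

\begin{coro}[Weighted Beckner inequalities, {\cite[Cor.~3.5]{gz}}]
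\label{co:beckner}
Let $\beta\geq n+1$ and
\[
  1+\frac{8(\beta-1-n)+9n}{8\beta(\beta-1-n)+9n}\leq p\leq2 .
\]
Then every nonnegative smooth bounded function $f$ satisfies
\[
  \frac p{p-1}\left[\int f^2d\mu_{\vphi,\beta}
  -\Big(\int f^{2/p}d\mu_{\vphi,\beta}\Big)^p\right]
  \leq\frac2{c(\beta-1)}\int\Gamma(f)\,\vphi\,d\mu_{\vphi,\beta}.
\]
\end{coro}

\section{Positive curvature, positive or negative dimension}\label{sec-4}

From now on, $\mu$ is a probability measure.

\begin{thrm}[Beckner inequalities, {\cite[Thm.~4.4]{gz}}]\label{th:beckner}
Suppose that $L$ satisfies $CD(\rho,n)$ with $\rho>0$. Then every nonnegative
smooth bounded function $f$ satisfies
\[
  \frac p{p-1}\left[\int f^2d\mu-\Big(\int f^{2/p}d\mu\Big)^p\right]
  \leq2\,\frac{n-1}{\rho n}\int\Gamma(f)\,d\mu
\]
in each of the following cases:
\begin{itemize}
\item $n\geq d$ and $1<p\leq2$;
\item $n<-2$ and $p^*\leq p\leq2$, where $p^*=1+\dfrac{1-4n}{2n^2+1}$.
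\end{itemize}
\end{thrm}

The case $n=d=1$ is empty. Indeed, the condition then reads
$2V'v'v''+(V''-(V')^2-\rho)(v')^2\geq0$ for all $v$, which forces $V'\equiv0$
and $\rho\leq0$. We may thus assume that $n>1$ or $n<-2$.

\begin{proof}
We suppose here that $M$ is compact; cutoffs are inserted in
Section~\ref{sec-5}. Let $\kappa=2/p-1$ and
\[
  m=\frac{n-1}{n}>0,\qquad\theta=\frac{n-1}{n+2}\,\kappa\geq0 .
\]
For $u>0$, Proposition~\ref{pr:main} with $D=M$, $W=0$ and $k(u)=\theta/u$
gives, after expanding $(a-b)^2$,
\[
  \int\Big[m(Lu)^2+\frac{n+2}{n}\,\theta\,Lu\,\frac{\Gamma(u)}u\Big]d\mu
  \geq\rho\int\Gamma(u)\,d\mu
  +\theta(1-m\theta)\int\frac{\Gamma(u)^2}{u^2}\,d\mu .
\]
The left side equals $m\int Lu\,(Lu+\kappa\Gamma(u)/u)\,d\mu$. So if
$m\theta\leq1$, then~\eqref{eq:criterion} holds with $\vphi=1$,
$\lambda=\rho/m$ and the function $\kappa/u$ of Remark~\ref{rk:power}, and
Lemma~\ref{le:flow} gives the theorem. Finally,
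\[
  m\theta\leq1\iff\kappa\leq\frac{n(n+2)}{(n-1)^2}
  \iff p\geq\frac{2(n-1)^2}{2n^2+1}=p^*,
\]
and this is no restriction when $n>1$, because then $p^*<1$.
\end{proof}

\begin{rmrk}
The number $2/p^*=(2n^2+1)/(n-1)^2$ is the Bakry--\'Emery exponent, written
$2^\sharp$ in~\cite{dekl}, here evaluated at a dimension which may be
negative.
\end{rmrk}

\section{The noncompact case}\label{sec-5}

We complete the proof of Theorem~\ref{th:beckner} by repeating the calculation
with a cutoff. The gradient of the cutoff is placed in the vector $X$ of
Lemma~\ref{le:cd}, so that no estimate on second derivatives is required.

Since $M$ is complete, there are smooth compactly supported functions
$0\leq\chi_j\leq1$ with $\chi_j\to1$ pointwise and $\Gamma(\chi_j)\leq1/j$. We
also use the standard properties of the heat semigroup $P_t$ of $L$ on a
complete connected manifold with $\mu(M)=1$; see~\cite[Sec.~3.2]{bgl}
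and~\cite{grigoryan}. It is a Markov semigroup. For $h\in H^1(\mu)$, the
function $P_th$ is smooth on $(0,\infty)\times M$ and belongs to the domain of
$L$ for $t>0$. The map $t\mapsto P_th$ is bounded and continuous from
$[0,\infty)$ to $H^1(\mu)$, and $P_th\to\int h\,d\mu$ in $L^2(\mu)$ as
$t\to\infty$.

\begin{proof}[End of the proof of Theorem~\ref{th:beckner}]
By continuity in $p$, we may assume that $p^*<p<2$, so that $\theta>0$ and
$\delta:=1/\theta-m>0$. We may also assume that $\int\Gamma(f)d\mu<\infty$
and, replacing $f$ by $f+\eps$, that $\inf f>0$. Let
$u=(P_t(f^{2/p}))^{p/2}$, which stays between two positive constants. The
function $I(t)=\int\Gamma(u)d\mu$ is bounded, and it is the rate of decrease
of the entropy, as in Lemma~\ref{le:flow}. It is thus enough to show that
$I(t)\leq e^{-2\rho t/m}I(0)$.

Write $\chi=\chi_j$ and
\[
  a=Lu,\qquad b=\theta\,\frac{\Gamma(u)}u,\qquad s=\Gamma(\chi,u),\qquad
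  I_j(t)=\int\chi^2\Gamma(u)\,d\mu .
\]
Apply~\eqref{eq:cd} with $X=\nabla\chi/\chi-\theta\nabla u/u$, multiply by
$\chi^2$, and use $\frac\theta u\Gamma(u,\Gamma(u))=\Gamma(u,b)+b^2/\theta$.
This gives
\begin{multline}\label{eq:local}
  \chi^2\Gamma_2(u)+\chi\Gamma(\chi,\Gamma(u))-\chi^2\Gamma(u,b)\\
  \geq\rho\chi^2\Gamma(u)+\frac1n\big(\chi(a-b)+s\big)^2
  +\Big(\frac1\theta-1\Big)\chi^2b^2+2\chi bs-\Gamma(\chi)\Gamma(u).
\end{multline}
Where $\chi=0$ we also have $\nabla\chi=0$, and both sides vanish. The
integral of the left side is
\[
  -\int\chi^2\Gamma(u,a+b)\,d\mu=\int(\chi^2a+2\chi s)(a+b)\,d\mu .
\]
On the other hand, $\partial_tu=a+\kappa\Gamma(u)/u$, so that
\[
  -\frac m2I_j'=\int(\chi^2a+2\chi s)\,m\,\partial_tu\,d\mu
  =\int(\chi^2a+2\chi s)\Big(a+b-\frac{a-2b}{n}\Big)d\mu .
\]
Since $(\chi(a-b)+s)^2-(\chi^2a+2\chi s)(a-2b)=(\chi b+s)^2$,
integrating~\eqref{eq:local} yields
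\[
  -\frac m2I_j'\geq\rho I_j+\int\Big[\delta\chi^2b^2
  +2\Big(1+\frac1n\Big)\chi bs+\frac{s^2}n-\Gamma(\chi)\Gamma(u)\Big]d\mu .
\]
Complete the square in $\chi b$ and use $s^2\leq\Gamma(\chi)\Gamma(u)$. The
bracket is then seen to be at least $-K\Gamma(\chi)\Gamma(u)$, where
$K=1+\frac1{|n|}+\frac1\delta(1+\frac1n)^2$. Thus
$\frac m2I_j'\leq-\rho I_j+\frac Kj\sup I$ for $t>0$. As $I_j$ is continuous
at $0$,
\[
  I_j(t)\leq e^{-2\rho t/m}I_j(0)+\frac{K\sup I}{\rho\,j},
\]
and we conclude by letting $j\to\infty$.
\end{proof}

\end{document}
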